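# A short proof of the Impera–Rimoldi index bound for translators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impera and Rimoldi bounded the index plus nullity of a translator from below by the dimension of its space of weighted $L^2$ harmonic one-forms, and hence by its number of ends. We give a short, self-contained proof. The index estimate follows from one cut-off identity and one application of the Cauchy–Schwarz inequality to compactly supported functions. It uses no eigenfunctions and no Sobolev estimates, and it does not need the original hypothesis that the second fundamental form is bounded.

## 1. Introduction

Let $x:\Sigma^m\to\mathbb R^{m+1}$ be a complete, connected, orientable immersed hypersurface, with unit normal $\nu$, shape operator $A=-d\nu$ and mean curvature $H=\operatorname{tr}A$. It is a *translator* if $H=\langle V,\nu\rangle$ for a constant unit vector $V$. Put
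$$h=\langle x,V\rangle,\qquad d\mu=e^h\,d\mathrm{vol},\qquad \mathcal Lu=\operatorname{div}\nabla u+\langle\nabla h,\nabla u\rangle .$$
In the notation of [IR19], $f=-h$. For $u\in C^\infty(\Sigma)$ and $\varphi\in C_c^\infty=C_c^\infty(\Sigma)$, set
$$Q(u,\varphi)=\int\big(\langle\nabla u,\nabla\varphi\rangle-|A|^2u\varphi\big)\,d\mu=-\int\varphi\,(\mathcal Lu+|A|^2u)\,d\mu ,$$
and write $Q(\varphi)=Q(\varphi,\varphi)$. We identify one-forms with vector fields, and we allow dimensions to be infinite.

- $\mathrm{Ind}$ is the supremum of the dimensions of subspaces of $C_c^\infty$ on which $Q$ is negative definite. By the min–max principle, this is the $f$-index of [IR19].
- $\mathrm{Null}$ is the dimension of $\mathcal J=\{u\in C^\infty\cap L^2(\mu):\mathcal Lu+|A|^2u=0\}$.
- $\mathcal H$ is the space of smooth closed one-forms $\xi\in L^2(\mu)$ with $\operatorname{div}\xi+\langle\nabla h,\xi\rangle=0$. This is the space $\mathcal H^1_f(\Sigma)$ of [IR19].

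**Theorem.** *Let $\Sigma^m$ be a translator.*

**(a)** $\displaystyle \mathrm{Ind}+\mathrm{Null}\ \ge\ \frac{2}{m(m+1)}\dim\mathcal H$.

**(b)** *If $x(\Sigma)$ lies in an upper halfspace, that is, if $h$ is bounded below, then $\dim\mathcal H\ge\dim H^1_c(\Sigma)\ge\#\{\text{ends}\}-1$. Hence*
$$\mathrm{Ind}+\mathrm{Null}\ \ge\ \frac{2}{m(m+1)}\big(\#\{\text{ends}\}-1\big).$$

This contains the main theorem of Impera and Rimoldi [IR19, Theorem A], which also assumes $|A|\in L^\infty$, finite index and, in (b), $m\ge3$.

### Previous work

Testing the second variation with harmonic one-forms goes back to Ros [Ros] and Savo [Sav]. We use the standard test functions, the components of $\nu\wedge\xi$. We compute their total energy from first derivatives only, as Ambrozio, Carlotto and Sharp do [ACS1]; see also [IR20] and [CG, Lemma 7.1].

On a noncompact hypersurface there are two difficulties: these functions do not have compact support, and their total energy is zero rather than negative. For strictly convex weights, treated in [IRS], the second difficulty does not arise.

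Following Chao Li [Li], the proof in [IR19] takes global $L^2$ eigenfunctions for the negative eigenvalues. It uses $|A|\in L^\infty$ to show that these eigenfunctions and the test functions lie in $W^{1,2}$, and then analyses the equality case in that space. The recent versions for minimal hypersurfaces, by Chodosh and Gianocca [CG, §3.2] and Junzhang Li [JLi, §2], also use global eigenfunctions, a Hilbert completion of $C_c^\infty$, and estimates placing the test functions in that completion.

For the ends, [IR19] applies the Hoffman–Spruck Sobolev inequality in an auxiliary Cartan–Hadamard manifold and then uses weighted Li–Tam theory. Impera and Rimoldi later replaced the Sobolev inequality by a Poincaré inequality [IR24], used together with a cohomological argument of Carron [Car].

### What is new

The new step is the dimension count in §2. In place of eigenfunctions, we impose $Q$-orthogonality to a maximal negative subspace of $C_c^\infty$. These conditions involve only a fixed compact set, so *cutting off far away preserves them exactly*. The Cauchy–Schwarz inequality then gives the Jacobi equation directly.

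The following ingredients of [IR19] are therefore not needed:

- the existence of global eigenfunctions;
- both $W^{1,2}$ estimates (Lemmas 3.1 and 3.2 there);
- the two results adapted from [Li] (Proposition 3.3 and Lemma 3.4 there);
- the computation of the Jacobi operator on the test functions (Lemma 2.1 there);
- the earlier theorem that $\dim\mathcal H<\infty$.

We never need to know that the test functions have finite Dirichlet energy, which is why the curvature bound disappears. To our knowledge, (a) is new without that bound.

For (b) we follow the Poincaré route of [Car, IR24] and prove its inputs directly. **Sections 2 and 3 contain the entire proof of the Theorem.** Section 4 contains optional complements.

### Standard facts used

For a constant vector $b$ we have $\nabla\langle x,b\rangle=b^\top$ and $\nabla^2\langle x,b\rangle=\langle b,\nu\rangle A$. The Gauss equation gives $\mathrm{Ric}=HA-A^2$. Since $H=\langle V,\nu\rangle$, it follows that
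$$\mathcal L\langle x,b\rangle=\langle b,V\rangle,\qquad \mathrm{Ric}-\nabla^2h=-A^2. \tag{1}$$
If $\xi$ is locally the gradient of a solution of $\mathcal Lw=0$, as every $\xi\in\mathcal H$ is, the weighted Bochner formula reads
$$\tfrac12\mathcal L|\xi|^2=|\nabla\xi|^2+(\mathrm{Ric}-\nabla^2h)(\xi,\xi)=|\nabla\xi|^2-|A\xi|^2. \tag{2}$$
By completeness there are $\eta_k\in C_c^\infty$, with $0\le\eta_k\le1$ and $|\nabla\eta_k|\le1/k$, that equal $1$ on any given compact set once $k$ is large. We write $\|\cdot\|$ for the $L^2(\mu)$ norm.

## 2. Proof of (a)

Let $N=m(m+1)/2$. We may assume that $I=\mathrm{Ind}$ is finite.

**Step 1: a cut-off identity.** For $\xi\in\mathcal H$, let $u_1,\dots,u_N$ be the components, in a fixed orthonormal basis, of
$$U=\nu\wedge\xi:\Sigma\to\Lambda^2\mathbb R^{m+1}\cong\mathbb R^N .$$
Since $|U|=|\xi|$, the linear map $\xi\mapsto U$ is injective and each $u_a$ lies in $L^2(\mu)$.

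For an orthonormal tangent frame $e_i$ we have $dU(e_i)=\nu\wedge\nabla_{e_i}\xi-Ae_i\wedge\xi$. The two terms are orthogonal, so by (2),
$$|dU|^2=|\nabla\xi|^2+|A|^2|\xi|^2-|A\xi|^2=|A|^2|U|^2+\tfrac12\mathcal L|U|^2 .$$
For $\eta\in C_c^\infty$, the product rule now gives
$$\sum_aQ(\eta u_a)=\int\Big(|\nabla\eta|^2|U|^2+\tfrac12\langle\nabla\eta^2,\nabla|U|^2\rangle+\tfrac12\eta^2\mathcal L|U|^2\Big)d\mu .$$
The last two terms cancel on integrating by parts. Thus
$$\sum_{a=1}^NQ(\eta u_a)=\int|\nabla\eta|^2|\xi|^2\,d\mu. \tag{3}$$

**Step 2: the count.** Choose an $I$-dimensional subspace $P\subset C_c^\infty$ on which $Q$ is negative definite, and let
$$P^\perp=\{\psi\in C_c^\infty: Q(\psi,\varphi)=0\text{ for all }\varphi\in P\}.$$
Then $C_c^\infty=P\oplus P^\perp$, because $Q$ is nondegenerate on the finite-dimensional space $P$. Moreover $Q\ge0$ on $P^\perp$, since otherwise $P$ could be enlarged.

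Let $\mathcal H_0\subset\mathcal H$ be defined by the conditions
$$Q(u_a,\varphi)=0\qquad\text{for all }\varphi\in P\text{ and }a=1,\dots,N. \tag{4}$$
It has codimension at most $NI$.

Fix $\xi\in\mathcal H_0$ and $\psi\in P^\perp$. For large $k$, we have $\eta_k=1$ near the supports of $\psi$ and of a basis of $P$. Then (4) gives $\eta_ku_a\in P^\perp$ for every $a$. So with $\eta=\eta_k$, every term on the left of (3) is nonnegative, and hence at most $k^{-2}\|\xi\|^2$. The Cauchy–Schwarz inequality for the semidefinite form $Q|_{P^\perp}$ yields
$$Q(u_a,\psi)^2=Q(\eta_ku_a,\psi)^2\le Q(\eta_ku_a)\,Q(\psi)\le k^{-2}\|\xi\|^2\,Q(\psi)\longrightarrow0 .$$

Thus $Q(u_a,\cdot)$ vanishes on $P^\perp$. By (4) it also vanishes on $P$, hence on all of $C_c^\infty$. This says that $u_a\in\mathcal J$. Therefore $\xi\mapsto(u_1,\dots,u_N)$ embeds $\mathcal H_0$ in $\mathcal J^N$, and
$$\dim\mathcal H\le NI+\dim\mathcal H_0\le N(\mathrm{Ind}+\mathrm{Null}). \tag{5}$$
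This proves (a). ∎

## 3. Proof of (b)

An *end* is an unbounded component of $\Sigma\setminus K$, where $K$ is a nonempty compact set. The number of ends is the supremum over $K$ of the number of such components. Distances and balls are intrinsic. Part (b) follows from the next two lemmas.

**Lemma 1.** *If $h$ is bounded below on an end $E$, then $\mu(E)=\infty$.*

*Proof.* The end contains infinitely many disjoint unit balls, so it suffices to bound their Riemannian volumes from below. This is the classical monotonicity argument.

Fix $p\in\Sigma$, and put $\rho=\operatorname{dist}(p,\cdot)$, $v(r)=\mathrm{vol}\,B_r(p)$ and $Y=(x-x(p))^\top$. Since $|x-x(p)|\le\rho$ and $|H|\le1$,
$$|Y|\le\rho,\qquad \operatorname{div}Y=m+H\langle x-x(p),\nu\rangle\ge m-\rho .$$
For $0<s<r\le1$, integrate $\operatorname{div}Y$ against the Lipschitz function that is $1$ on $B_s(p)$, is $0$ outside $B_r(p)$, and is affine in $\rho$ in between. This gives
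$$(m-r)\,v(s)\le r\,\frac{v(r)-v(s)}{r-s}.$$
So the nondecreasing function $\log v$ has derivative at least $m/r-1$ almost everywhere on $(0,1)$. Hence $v(1)\ge e^{-1}s^{-m}v(s)$. As $s\to0$, the right side tends to $e^{-1}$ times the volume of the unit ball of $\mathbb R^m$. ∎

**Lemma 2.** *If every end has infinite $\mu$-measure, then $\dim\mathcal H\ge\dim H_c^1(\Sigma)\ge\#\{\text{ends}\}-1$.*

*Proof.* We have $|\nabla h|\le1$, and $\mathcal Lh=1$ by (1). For $\varphi\in C_c^\infty$ this gives
$$\|\varphi\|^2=\int\varphi^2\,\mathcal Lh\,d\mu=-2\int\varphi\langle\nabla\varphi,\nabla h\rangle\,d\mu\le2\|\varphi\|\,\|d\varphi\| .$$
So $\|\varphi\|\le2\|d\varphi\|$. Every element of the $L^2(\mu)$-closure of $dC_c^\infty$ therefore has the form $dw$ with $w\in L^2(\mu)$.

Let $\alpha$ be a smooth closed one-form with compact support, and let $dw$ be its orthogonal projection onto that closure. Orthogonality says that $\mathcal Lw=\operatorname{div}\alpha+\langle\nabla h,\alpha\rangle$ weakly. So $w$ is smooth by elliptic regularity, and $\alpha-dw\in\mathcal H$.

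The linear map $\alpha\mapsto\alpha-dw$ vanishes on $dC_c^\infty$. Conversely, suppose $\alpha=dw$, and take a compact smooth domain $K\supset\operatorname{supp}\alpha$. Then $w$ is constant on each of the finitely many components of $\Sigma\setminus K$. It vanishes on the unbounded ones, because they have infinite measure. Thus $w\in C_c^\infty$, and the map induces an injection $H^1_c(\Sigma)\to\mathcal H$.

Finally, let $E_1,\dots,E_r$ be distinct ends relative to one compact set. Take $\eta\in C_c^\infty$ equal to $1$ near that set, and put $\chi_i=(1-\eta)\mathbf 1_{E_i}$. The forms $d\chi_i$ are closed and compactly supported. If $\sum_{i<r}c_i\,d\chi_i=d\varphi$ with $\varphi\in C_c^\infty$, then $\sum_{i<r}c_i\chi_i-\varphi$ is constant. It equals $0$ far out in $E_r$ and $c_i$ far out in $E_i$, so all $c_i$ vanish. Hence $\dim H^1_c(\Sigma)\ge r-1$. ∎

The proof of the Theorem is complete.

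## 4. Complements

Section 2 does not use $|V|=1$. Taking $V=0$ shows that (a) also holds for every complete two-sided minimal hypersurface of $\mathbb R^{m+1}$, without the finite total curvature assumed in [Li].

If a translator is diffeomorphic to a closed manifold $\bar\Sigma$ with $r$ points removed, then $\dim H_c^1(\Sigma)=b_1(\bar\Sigma)+r-1$. So the Theorem also contains [IR19, Theorem E].

### 4.1. Removing the halfspace hypothesis

The next statement appears in [IR24]. The argument in the arXiv version of that paper makes no use of $m\ge2$, whereas the statement fails for the lower end of a line parallel to $V$. We therefore give an independent proof.

**Proposition 3.** *If $m\ge2$, every end of a translator has infinite $\mu$-measure. Hence (b) holds for $m\ge 2$ without the halfspace hypothesis.*

*Proof.* Suppose that an end $E$ relative to $K$ has $\mu(E)<\infty$. We claim that any $w\in C^\infty(\Sigma)$ with $\mathcal Lw\ge0$ and $\sup_E|\nabla w|<\infty$ is bounded above on $E$.

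Take $c>\max_Kw$ and a smooth $\theta:\mathbb R\to[0,1]$ with $\theta=0$ on $(-\infty,c]$ and $\theta'>0$ on $(c,\infty)$. The function $\theta(w)\mathbf 1_E$ is smooth on $\Sigma$. Testing $\mathcal Lw\ge0$ with $\eta_k\theta(w)\mathbf 1_E$ gives
$$\int_E\eta_k\,\theta'(w)|\nabla w|^2\,d\mu\le k^{-1}\mu(E)\sup_E|\nabla w|\longrightarrow0 .$$
So $\theta(w)\mathbf 1_E$ is constant. It vanishes on $K$, so $w\le c$ on $E$, which proves the claim.

Let $y=(y_1,\dots,y_m)$ be the components of $x$ in an orthonormal basis of $V^\perp$. By (1), $\mathcal Ly_j=0$. Applying the claim to $\pm y_j$ shows that $y$ is bounded on $E$. Hence $w=\frac12|y|^2-h$ has bounded gradient on $E$, and
$$\mathcal Lw=\sum_j|\nabla y_j|^2-1=m-|\nabla h|^2-1\ge0 .$$
By the claim, $h$ is bounded below on $E$. This contradicts Lemma 1. ∎

### 4.2. The index alone

The remaining results of [IR19] (Theorem B, Corollary C and Theorem D) also follow from (5), again without a curvature bound. The constant $2m-1$ there improves to $m$. We use the known rigidity argument of [ACS2, Li, IR19], and then discard coordinate forms that are not in $L^2$, as in [CG, §1.2].

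**Proposition 4.** *Let $\Sigma^m$ be a translator, $m\ge2$. If its principal curvatures are distinct at some point $p$, then*
$$\mathrm{Ind}\ge\frac{2}{m(m+1)}\,(\dim\mathcal H-m).$$
*Every translator in $\mathbb R^3$ of genus $g$ with $r$ ends satisfies $\mathrm{Ind}\ge\frac13(2g+r-3)$.*

*Proof.* We may assume that the index is finite. By (5), the first assertion follows once we show $\dim\mathcal H_0\le m$. Let $\mathcal W$ be the space of all smooth vector fields $\xi$, with no integrability condition, for which $S=\nabla\xi$ is symmetric, commutes with $A$, and has trace $-\langle\nabla h,\xi\rangle$.

*First, $\mathcal H_0\subset\mathcal W$.* Let $\xi\in\mathcal H_0$. Differentiating the formula for $dU$ shows that the $\Lambda^2T\Sigma$-component of $\mathcal LU$ is
$$-(\operatorname{div}A+A\nabla h)\wedge\xi-2\sum_iAe_i\wedge Se_i .$$
This component vanishes, since $\mathcal LU=-|A|^2\,\nu\wedge\xi$. By the Codazzi equation, $\operatorname{div}A=\nabla H=-A\nabla h$. Hence $\sum_iAe_i\wedge Se_i=0$, which means $AS=SA$.

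*Second, $\dim\mathcal W\le2m-1$.* Take a smooth orthonormal principal frame $e_i$ near $p$. For $\xi\in\mathcal W$ we have $\nabla_{e_j}\xi=s_je_j$ for some functions $s_j$. For $i\ne j$, the $e_j$-component of the Ricci identity $(\nabla_{e_i}S)e_j-(\nabla_{e_j}S)e_i=R(e_i,e_j)\xi$ is
$$e_i(s_j)=(s_i-s_j)\langle\nabla_{e_j}e_i,e_j\rangle+\langle R(e_i,e_j)\xi,e_j\rangle .$$
Differentiating $\sum_js_j=-\langle\nabla h,\xi\rangle$ then expresses $e_i(s_i)$ linearly in $(\xi,s)$ as well. So $(\xi,s)$ solves a homogeneous linear ODE along each curve near $p$. Its value at $p$, which satisfies the trace relation and so has $2m-1$ free parameters, determines $\xi$ near $p$.

This determines $\xi$ everywhere. Indeed, locally $\xi=\nabla w$ with $\mathcal Lw=0$, and a solution on a connected domain that is constant on a nonempty open set is constant [Aro].

*Third, $\mathcal H_0$ has codimension at least $m-1$ in $\mathcal W$.* For every constant $b\perp V$, the field $b^\top$ lies in $\mathcal W$, by (1) and $\nabla b^\top=\langle b,\nu\rangle A$. Since $\mathcal Lh=1$, $\Sigma$ is noncompact, so $\mu(\Sigma)=\infty$ by Proposition 3. Orthonormal vectors $b_1,b_2$ satisfy $|b_1^\top|^2+|b_2^\top|^2\ge1$. Hence the vectors $b\in V^\perp$ with $b^\top\in L^2(\mu)$ form a space of dimension at most one. A complement of that space in $V^\perp$ injects into $\mathcal W/\mathcal H_0$.

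Together these give $\dim\mathcal H_0\le(2m-1)-(m-1)=m$.

When $m=2$, Proposition 3 and Lemma 2 give $\dim\mathcal H\ge\dim H^1_c(\Sigma)=2g+r-1$. If $\Sigma$ has a non-umbilic point, the first assertion applies. Otherwise $\Sigma$ is a plane and the inequality is trivial. ∎
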